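\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title{A Tight Cubic Bound for Flipping Edge-Labelled Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an edge-labelled triangulation of a planar point set, a flip passes the label of the old edge to the new one. The Orbit Theorem of Lubiw, Mas\'arov\'a and Wagner says that all labels can be brought to prescribed edges simultaneously whenever each can be brought there individually, and that $O(n^7)$ flips suffice for $n$ points. We improve this to $O(n^3)$. This matches the lower bound of Bose, Lubiw, Pathak and Verdonschot, so the worst-case diameter of a component of the labelled flip graph is $\Theta(n^3)$.

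The proof follows the Delaunay triangulation as the underlying quadratic form varies. This gives one sequence of $O(n^2)$ flips from which short detours generate all feasible permutations of the labels.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three collinear. When two triangles of a triangulation of $P$ form a convex quadrilateral, a \emph{flip} exchanges their common edge for the other diagonal. In a \emph{labelled triangulation} the edges carry distinct labels, and the new edge of a flip inherits the label of the old one. Two edges are in the same \emph{orbit} if flips can carry a label from one to the other.

Bose et al.~\cite{BLPV} conjectured that orbits are the only obstruction to reconfiguring labelled triangulations. Lubiw, Mas\'arov\'a and Wagner~\cite{LMW} proved this with flip sequences of length $O(n^7)$. Their first open problem is to narrow the gap to the lower bound $\Omega(n^3)$ of~\cite{BLPV}. We close the gap.

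\begin{theorem}[Cubic Orbit Theorem]\label{thm:main}
Let $\mathcal T_1,\mathcal T_2$ be labelled triangulations of $P$ in which equally labelled edges lie in the same orbit. Then $O(n^3)$ flips transform $\mathcal T_1$ into $\mathcal T_2$. More precisely, $O(dn^2)$ flips suffice, where $d$ is the largest number of edges of $\mathcal T_1$ in one orbit. In the worst case $\Omega(n^3)$ flips are necessary.
\end{theorem}

The idea is to perform many label swaps during each traversal of one fixed flip sequence. A \emph{tour} is a sequence $T_0,\dots,T_N$ of triangulations, each obtained from the previous one by a flip. We label $T_0$ and carry its labels along. A set $B$ of labels is a \emph{block} if, for some $s$, every transposition of two labels of $B$ is realized by a sequence of at most $\gamma n|B|$ flips that starts and ends at $T_s$. Here $\gamma$ is a sufficiently large absolute constant. Thus a long detour from the tour is allowed only if it mixes many labels. Two labels have the same \emph{colour} if they are equal or are linked by a chain of overlapping blocks.

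\begin{theorem}[Tour Theorem]\label{thm:tour}
There is a tour of length $O(n^2)$ for which any two labels in the same orbit have the same colour.
\end{theorem}

Our tour consists of Delaunay triangulations with respect to positive semidefinite quadratic forms. These forms make up a disc, and labels are permuted only by going around a form for which five points lie on an empty ellipse. The tour passes close enough to each such form that the two labels involved get the same colour. We then show that all remaining relations between labels come from five points on an empty branch of a hyperbola, and we reach these from the boundary of the disc. The argument does not use the Orbit Theorem, and so gives a new proof of it.

Section~\ref{sec:main} derives the upper bound from Theorem~\ref{thm:tour}. Section~\ref{sec:tour} proves Theorem~\ref{thm:tour} assuming two lemmas on blocks, which are proved in Section~\ref{sec:blocks}. Section~\ref{sec:lower} contains the lower bound.

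\subsection{Background}

Without labels, $O(n^2)$ flips always suffice~\cite{Lawson}, and this is tight~\cite{HNU}. With labels, Bose et al.~\cite{BLPV} proved tight bounds of $\Theta(n\log n)$ for convex polygons and $\Theta(n^2)$ for spiral polygons. Their cubic lower bound uses a polygon with two reflex chains; for completeness we include a point set version. Pilz~\cite{Pilz} showed that the labelled flip distance is APX-hard. We know of no published improvement of the $O(n^7)$ bound.

Empty ellipses, and the lifting to five dimensions that counts them, were studied by Dwyer and Eddy~\cite{DE} and by Devillers, Erickson and Goaoc~\cite{DEG}. Swapping labels inside pentagons is the basic operation of~\cite{BLPV,LMW}. The encoding of triangulations by words in Section~\ref{sec:blocks} comes from~\cite{HNU}.

\subsection{Preliminaries and Definitions}

A region is \emph{empty} if its interior contains no point of $P$. We use the following results.
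\begin{itemize}
\item Any two triangulations of a set of $k$ points, or of a simple $k$-gon, are joined by $O(k^2)$ flips~\cite{Lawson,BE}.
\item Five flips transpose the labels of the two diagonals of a triangulated convex pentagon~\cite{BLPV}.
\item The orbits are the components of the graph in which the two diagonals of each empty convex quadrilateral are adjacent~\cite{Eppstein,BLPV}. The \emph{orbits of a polygon} are defined in the same way, using only quadrilaterals inside it.
\item Every permutation of the vertices of a connected $k$-vertex graph is a product of at most $3k$ permutations, each of which transposes the ends of the edges of a matching~\cite{ACG}.
\item A polytope in $\mathbb R^5$ with $n$ vertices has $O(n^2)$ faces~\cite{McMullen}.
\end{itemize}

A small perturbation of $P$ does not change its flip graph. We therefore assume that no two edges are parallel, and that no four points lie on a circle, no five on a parabola, and no six on a conic.

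\section{Proof of the Cubic Orbit Theorem}\label{sec:main}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take the tour of Theorem~\ref{thm:tour}, and flip both $\mathcal T_1$ and $\mathcal T_2$ to $T_0$ using $O(n^2)$ flips. It remains to realize a permutation of the labels of $T_0$ that preserves colours.

Go through the blocks in order of decreasing size, and select each one that is disjoint from those already selected. Call the selected blocks \emph{hubs}. Their sizes sum to $O(n)$, and every block $B$ meets a hub $H=H(B)$ with $|H|\ge|B|$. Fix a label $z_H$ in each hub. Let $G$ be the graph on the labels that joins $x$ to $z_{H(B)}$, for all blocks $B$ and all $x\in B\setminus\{z_{H(B)}\}$. Its components are the colour classes, so they have at most $d$ vertices. By~\cite{ACG}, it suffices to realize the transpositions of any matching of $G$ with $O(n^2)$ flips.

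For a matching edge $xz_H$ arising from a block $B$, choose $y\in B\cap H$. The transposition $(x\,z_H)$ either lies within $B$ or $H$, or equals $(x\,y)(y\,z_H)(x\,y)$. So it is a product of at most three detours, each of length at most $\gamma n|H|$. Distinct matching edges have distinct hubs. Hence all these detours together have length $O(n^2)$.

Each label is an end of at most one matching edge, and serves as $y$ for at most one. So each set $\{x,y,z_H\}$ meets at most three others, and these sets split into four families of disjoint sets. Each family is handled in three passes. In a pass we follow the tour, make the required detours as we reach them, and retrace the tour without detours. The twelve passes use $O(n^2)$ flips.
\end{proof}

\section{Proof of the Tour Theorem}\label{sec:tour}

We need two ways of finding blocks. In both lemmas $T$ is a triangulation of a tour, and the coordinates are arbitrary affine coordinates.

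\begin{lemma}[Round Polygon Lemma]\label{lem:round}
There is an absolute constant $\delta>0$ with the following property. Let $U$ be an edge-connected union of triangles of $T$, each with circumcentre within $\delta$ of the origin and circumradius within $\delta$ of $1$. Then $U$ is an empty simple polygon, and edges of $T$ in the same orbit of $U$ have labels of the same colour.
\end{lemma}

For the second lemma, suppose that the points have distinct $x$-coordinates, and write $u<v$ if $u$ is to the left of $v$. We say that $u$ \emph{sees} $v$ if all points of $P$ between them in this order lie below the segment $uv$. An edge \emph{covers} $p$ if it passes above $p$.

\begin{lemma}[Funnel Lemma]\label{lem:funnel}
Suppose that $T$ contains the path through all points from left to right. Let $a<p<b$ see each other, with $ab\in T$. Call an edge of $T$ \emph{inner} if it covers $p$ and both its ends are strictly between $a$ and $b$. If there is an inner edge, then one block contains the labels of
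\begin{itemize}
\item all inner edges, and
\item all edges $ub\in T$ with $u>a$ that cover $p$, such that $u$ sees $p$ or is an end of an inner edge.
\end{itemize}
\end{lemma}

\subsection{The Tour}

To the point of the closed unit disc $D$ with polar coordinates $(r,\varphi)$ we assign the positive semidefinite form
\[
q(x,y)=x^2+y^2+r\bigl((x^2-y^2)\cos\varphi+2xy\sin\varphi\bigr).
\]
Lifting $P$ by $q$ and projecting the lower convex hull gives a subdivision with vertex set $P$. A set of points lies in a common face exactly when, for some affine function $\ell$, the function $q+\ell$ vanishes on the set and is nonnegative on $P$. A cell with more than three vertices is therefore inscribed in an empty ellipse if $r<1$, and in an empty parabola if $r=1$.

The forms for which a given quadrilateral lies in one cell make up a line segment, possibly empty, which we call its \emph{wall}. A quadrilateral with a nonempty wall spans a face of
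\[
\conv\{(x,y,x^2,xy,y^2):(x,y)\in P\},
\]
so there are $O(n^2)$ walls. Off the walls the subdivision is a triangulation, and crossing a wall flips its quadrilateral. Thus a generic path in $D$ gives a flip sequence. (If walls overlap, their flips lie in different cells and commute.) A \emph{branch point} is a form with a pentagonal cell. There are finitely many branch points, and all have $0<r<1$.

Let $\eps>0$ be a small absolute constant, to be fixed in Lemma~\ref{lem:hop}. A path of forms $(q_t)_{0\le t\le1}$ is \emph{short} if $|\dot q_t|\le\eps q_t$ pointwise. A \emph{spoke} is a radial segment with one end on $\partial D$.

\begin{lemma}\label{lem:spokes}
There is a finite set of generic spokes, with $O(n^2)$ wall crossings in total, such that each branch point $(r_0,\varphi_0)$ is joined to a spoke by a short path. Apart from its starting point, this path is generic and lies in the region $r>r_0$, $0<\varphi<2\pi$.
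\end{lemma}

\begin{proof}
Put $K=(8\pi/\eps)^2$. For each $j\ge0$, divide $[0,2\pi]$ into $2^j$ equal arcs. In each arc choose a generic spoke of length $\min(1,K4^{-j})$ that crosses at most the average number of walls for spokes of this length in this arc.

Consider a chord of $D$ that subtends the angle $2\alpha\le\pi$. The radius at angle $\psi$ from its midpoint meets it only if $|\psi|\le\alpha$, and then at distance
\[
1-\frac{\cos\alpha}{\cos\psi}\ \ge\ \cos\psi-\cos\alpha\ \ge\ \frac{\alpha(\alpha-|\psi|)}{5}
\]
from $\partial D$. So the angles at which a spoke of length $h$ meets the chord have measure $O(\min(\alpha,h/\alpha))$. A wall on this chord therefore contributes
\[
O\Bigl(\sum_{j\ge0}2^j\min\bigl(\alpha,K4^{-j}/\alpha\bigr)\Bigr)=O(\sqrt K)
\]
to the sum of all the averages. This proves the bound on crossings.

Given a branch point, take the largest $j$ with $K4^{-j}\ge1-r_0$. The spoke of the level-$j$ arc containing $\varphi_0$ reaches the circle $r=r_0$, at an angle of at most $2\pi2^{-j}\le\frac\eps2\sqrt{1-r_0}$ from $\varphi_0$. Since $|\partial q/\partial\varphi|\le q/\sqrt{1-r}$, the path to this spoke along the circle satisfies $|\dot q_t|\le\frac\eps2q_t$. Perturb the path slightly outwards. Finally, discard all unused spokes.
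\end{proof}

Choose the axes so that the radius $\varphi=0$ is generic. Our tour follows $\partial D$ from $\varphi=0$ to $\varphi=2\pi$, going down and back up each spoke as it passes it. The boundary meets each wall at most twice, so the tour has length $O(n^2)$.

\subsection{Ellipses and Parabolas}

\begin{lemma}\label{lem:hop}
Let $(q_t)$ be a path as in Lemma~\ref{lem:spokes}, and let $\Pi$ be a pentagonal cell of $q_0$. Carry the labels of the tour backwards along this path. If $\eps$ is small enough, the two labels that arrive on diagonals of $\Pi$ have the same colour.
\end{lemma}

\begin{proof}
After an affine change of coordinates and a scaling of the forms, $\Pi$ is inscribed in the unit circle and $q_0=x^2+y^2$. Then $\dot q_t$ has coefficients of size $O(\eps)$. For a triple $\tau\subseteq P$, let $\ell_t^\tau$ be the affine function such that $q_t-1+\ell_t^\tau$ vanishes on $\tau$. Write $\|\cdot\|$ for the largest absolute value of a coefficient. We claim that, for an absolute constant $\kappa$,
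\begin{equation}\label{eq:speed}
\|\dot\ell_t^\tau\|\le\kappa\eps\qquad\text{whenever }\|\ell_t^\tau\|\le1/10.
\end{equation}
Indeed, $-\dot\ell_t^\tau$ is the affine interpolant of $\dot q_t$ on $\tau$. An affine map that is bounded, with bounded inverse, takes $\tau$ to three points $z_1,z_2,z_3$ of the complex unit circle. On that circle $\dot q_t$ becomes an affine function plus $\operatorname{Re}(cz^2)$, with coefficients $O(\eps)$. At the $z_i$ we have $z^2=e_1z-e_2+e_3\bar z$, where $e_1,e_2,e_3$ are their elementary symmetric functions. These are bounded, which proves~\eqref{eq:speed}.

Call $\tau$ \emph{close at time $t$} if $\|\ell_t^\tau\|\le\kappa\eps t$. For small $\eps$, a close triple stays close by~\eqref{eq:speed}. Let $U_t$ be the union of the close triangles of the triangulation at time $t$. It contains $\Pi$ for small $t>0$. At the moment of a flip, the four triangles involved have the same $\ell_t^\tau$, so either all or none of them are close. Hence $U_t$ only grows.

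Follow either of the two labels forwards from $\Pi$. Both triangles at its edge are close at the start, and therefore at all times. So every quadrilateral in which the label is flipped lies in $U_1$, and indeed in the edge-connected part $U$ of $U_1$ that contains $\Pi$. The diagonals of $\Pi$ are in one orbit of $U$, and hence so are the final edges of the two labels.

In coordinates where $q_1$ is Euclidean, the circumcircles of the triangles of $U$ are within $O(\eps)$ of the unit circle. For small $\eps$, Lemma~\ref{lem:round} applies.
\end{proof}

Given a colouring of all $\binom n2$ edges, call a convex polygon with vertices in $P$ \emph{monochromatic} if all its diagonals have the same colour.

\begin{proposition}\label{prop:ellipse}
The edges can be coloured so that
\begin{enumerate}
\item in each triangulation of the tour, every edge has the colour of its label;
\item every quadrilateral inscribed in an empty ellipse or parabola is monochromatic.
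\end{enumerate}
\end{proposition}

\begin{proof}
Carry the colours of $T_0$ along generic paths in $D$. We claim that the result depends only on the end of the path. Near any form, the triangulations refine its subdivision. So a small loop around it can only exchange the two labels inside a pentagonal cell.

Cut $D$ along $\varphi=0$. The claim holds for paths in the simply connected region $r>\rho$ when $\rho$ is close to $1$. Decrease $\rho$ until the circle $r=\rho$ meets a branch point. The short path from this point lies in the region $r>\rho$. So does the route of the tour to the end of that path, once the retraced spokes are omitted. By Lemma~\ref{lem:hop}, the two diagonals in each pentagonal cell receive the same colour. A small loop around the branch point thus has no effect on colours, and we can decrease $\rho$ further. We reach $\rho=0$. The triangulation is constant near the centre, so the two sides of the cut agree, and the claim follows.

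The forms whose subdivision contains a given edge $e$ make up a convex, relatively open subset of $D$. It is nonempty, since it contains the form that vanishes in the direction of $e$. Paths inside this set never flip $e$, so $e$ receives a well-defined colour. This gives~(1).

For~(2), if the conic passes through a fifth point, perturb it so that it stays empty and passes only through the given four. The quadrilateral is then a cell for some form. Its two diagonals are exchanged by crossing its wall near that form.
\end{proof}

To prove Theorem~\ref{thm:tour}, it remains to show that \emph{every} empty convex quadrilateral is monochromatic.

\subsection{From Quadrilaterals to Conics}

An \emph{oval} is a closed convex region bounded by an ellipse, a parabola, or one branch of a hyperbola. It passes \emph{through} the points of its boundary. Its \emph{angle} is the angle of its recession cone, which is zero for ellipses and parabolas.

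Let $Q$ be a convex quadrilateral. Let $\ell_1,\dots,\ell_4$ be affine functions that vanish on its sides, in cyclic order, and are positive inside it. The ovals through its vertices are given by the pencil
\[
\ell_1\ell_3+\lambda\,\ell_2\ell_4=0,\qquad 0<\lambda<\infty.
\]
Each consists of $Q$ and four \emph{caps}, one on each side. As $\lambda$ decreases, the caps on sides $2$ and $4$ strictly grow and the other two strictly shrink. The oval tends to the wedge $\{\ell_1\ge0,\ \ell_3\ge0\}$. Increasing $\lambda$ has the symmetric effect.

Suppose that the oval is unbounded, and that the vertices appear along its boundary in the order $u_1,u_2,u_3,u_4$. To \emph{widen} it about $Q$ is to grow the caps on $u_2u_3$ and $u_4u_1$. This strictly enlarges the recession cone on both sides, as one sees from the quadratic part of the pencil. \emph{Narrowing} is the reverse, and takes a hyperbola to a parabola. Now suppose that an unbounded oval passes through five points, and omit one of them. If we omit the second or fourth, widening about the other four leaves it outside. If we omit the first, third or fifth, narrowing leaves it outside.

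\begin{proposition}\label{prop:conic}
For any colouring of the edges, if some empty convex quadrilateral is not monochromatic, then some quadrilateral inscribed in an empty oval is not monochromatic.
\end{proposition}

\begin{proof}
Start with the vertex set $S$ of the given quadrilateral. Add the other points one at a time, keeping $S=P\cap\conv S$. We maintain a non-monochromatic quadrilateral $Q\subseteq S$ inscribed in an oval $O$ that has no point of $S$ in its interior.

Let $v\notin\conv S$ be the next point, and suppose that it is interior to $O$. Then $Q+v$ is a non-monochromatic convex pentagon. We keep this property while repeating the following step.

Move $O$ in the pencil of $Q$ so as to shrink the cap containing $v$. If $v$ reaches the boundary first, one of the quadrilaterals in $Q+v$ is not monochromatic, and we are done with $v$. Otherwise we are stopped by a fifth point of $S$. Name the five points $w_1,\dots,w_5$ in cyclic order, so that $v$ lies beyond $w_5w_1$. Together with $v$ they form a convex hexagon.

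Consider the three pentagons obtained from the hexagon by omitting $w_1$, $w_3$ or $w_5$. Any two of them share a diagonal, and every diagonal of the hexagon is a diagonal of one of them. So one of them, say $Q'+v$, is not monochromatic. The omitted point lies on the cap of $Q'$ that contains $v$, or on the opposite cap. Shrinking these caps leaves it outside, so we can continue with $Q'$.

To see that this ends, fix a half-plane $H$ that has $v$ in its interior and misses $\conv S$. The convex set $O\cap H$ always lies in the cap containing $v$, so it strictly shrinks. No oval is repeated, and only finitely many ovals pass through five points of $S$.
\end{proof}

\subsection{Hyperbolas}

Suppose, for a contradiction, that some empty convex quadrilateral is not monochromatic. By Propositions~\ref{prop:ellipse} and~\ref{prop:conic}, there are empty ovals through non-monochromatic quadrilaterals, and all of them are hyperbolic. Each can be narrowed until it meets a fifth point. So there is one, $C$, of least angle, and it passes through five points $p_1,\dots,p_5$, in this order.

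We can narrow $C$ further after omitting $p_1$, $p_3$ or $p_5$. The three resulting quadrilaterals are therefore monochromatic. Thus there are two distinct colours such that
\[
p_1p_3,\ p_2p_4,\ p_3p_5\ \text{ are \emph{red}},\qquad p_1p_4,\ p_2p_5\ \text{ are \emph{blue}}.
\]
We will find a block that contains both colours.

Choose affine coordinates in which $C$ is $y\ge\sqrt{1+x^2}$ and $p_1,p_5$ have the same height $c$. The parabola $y=(x^2+1+c^2)/(2c)$ lies in $C$ and touches its boundary only at $p_1$ and $p_5$. So $p_1p_5$ is an edge of the subdivision for the form $x^2$. After tilting the vertical direction slightly, the $x$-coordinates are distinct and this subdivision is a triangulation $T$ of the tour, still containing $p_1p_5$.

The triangulation $T$ contains the left-to-right path, since $(x-x_u)(x-x_v)\ge0$ on $P$ for consecutive points $u,v$. Each triangle above this path has its middle vertex below the opposite side. It is inscribed in an empty parabola that opens upwards.

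Call an oval \emph{upward} if it is the epigraph of a function $g:\mathbb R\to\mathbb R$, and let $h$ be the function of $C$. For an empty upward oval $O\ne C$, put $\phi=g-h$. Then $\phi\ge0$ at the abscissae of the $p_i$, and $\phi\le0$ at those of the points of $P$ on $O$. By B\'ezout's theorem, $\phi$ has at most four zeros, counted with multiplicity. We use two consequences.
\begin{itemize}
\item[(A)] The signs of $\phi$ cannot weakly alternate at six points.
\item[(B)] If $\phi$ has weak signs $+,-,+,-,+$ at five points, then it has four zeros in the closed interval that they span, and is positive outside it.
\end{itemize}
Both follow by writing $\phi$, on the interval spanned, as a polynomial times a positive function, and taking the divided difference of the polynomial at the given points.

\begin{lemma}\label{lem:trap}
Let $O$ be an empty upward oval through $u,v\in P$, where $p_1<u<p_3<v<p_5$.
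\begin{enumerate}
\item If $O\ne C$, every point $w\in P$ on $O$ satisfies $p_1\le w\le p_5$, and every quadrilateral or pentagon of such points is monochromatic.
\item If $O$ is widened about a quadrilateral with $u,v$ among its vertices, it eventually ceases to be empty.
\item If $O$ passes through a third point $w\in P$, then some empty upward oval passes through five points of $P$ that include $u,v,w$, with the second and fourth among $u,v,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply~(B) at $p_1,u,p_3,v,p_5$. This confines $w$, and shows that the recession cone of $O$ lies in that of $C$. The two conics have four finite intersections and hence none at infinity. So $O$ has a smaller angle than $C$, and the rest follows from the choice of $C$.

(2) Otherwise the limiting wedge is empty. Its boundary passes weakly above $p_1$ and $p_3$, and through $u$, which is strictly below $p_1p_3$. So its apex lies strictly between $p_1$ and $p_3$. Likewise it lies strictly between $p_3$ and $p_5$, a contradiction.

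(3) If only three points of $P$ are on $O$, add an arbitrary fourth boundary point and widen until another point of $P$ is met. If there are four, widen until a fifth is met. If there are five, and the second or fourth is not among $u,v,w$, omit it and widen again. Each step ends by~(2), and the angle keeps increasing, so the process stops.
\end{proof}

\begin{lemma}\label{lem:red}
If an empty upward oval passes through $u,p_3,v$, where $p_1<u<p_3<v<p_5$, then $uv$ is red.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trap}(3), we may assume that the oval also passes through a point $w\in P$ with $w<u$ or $w>v$. By symmetry, let $w>v$. It suffices to show that every quadrilateral $(u,p_3,v,w)$ on an empty upward oval, with $p_1<u<p_3<v<p_5$ and $v<w$, has red diagonals.

Widen the oval of each counterexample as far as it stays empty, and take the counterexample with the largest resulting angle. Its oval is not $C$, because $p_2p_3p_4p_5$ has red diagonals. The oval passes through a fifth point $z$, which is first, third or fifth in order. The pentagon is monochromatic and not red. Hence $z\ne p_1$, since otherwise $p_1p_3$ would be a diagonal. So $z>p_1$ by Lemma~\ref{lem:trap}(1).

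According to the position of $z$, let it replace $u$, $v$ or $w$. This gives another counterexample. The omitted point is second or fourth, so the oval can be widened further, a contradiction.
\end{proof}

\begin{lemma}\label{lem:blue}
If an empty upward oval passes through $u,v,p_5$, where $p_1<u<p_2<v<p_5$, then $v\ge p_4$ and $up_5$ is blue.
\end{lemma}

\begin{proof}
An empty upward oval through $u$ and $p_5$ differs from $C$. It passes through no $z\in P$ with $p_2<z<p_4$, by~(A) applied at $p_1,u,p_2,z,p_4,p_5$. In particular $v\ge p_4$.

We use induction on the number of points between $u$ and $v$. Lemma~\ref{lem:trap} gives a monochromatic pentagon $w<u<z<v<p_5$ on an empty upward oval. If $z\ge p_4$, apply induction to $u,z,p_5$. Otherwise $z\le p_2$. Then $zp_5$ is blue, either because $z=p_2$ or by induction applied to $z,v,p_5$. Both $zp_5$ and $up_5$ are diagonals of the pentagon, so $up_5$ is blue.
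\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
Let $p_1mp_5$ be the triangle of $T$ below $p_1p_5$. We cannot have $p_2<m<p_4$, by~(A) applied to its parabola at $p_1,p_2,m,p_4,p_5$ and a point far to the right. By symmetry, assume $m\le p_2$.

Descend from $mp_5$ through the triangles at $p_5$, as long as the new vertex is at most $p_2$. We arrive at an edge $up_5$ such that either $u=p_2$, or $u<p_2$ and the triangle below is $uu'p_5$ with $u'>p_2$. In the second case Lemma~\ref{lem:blue} applies, and $u'\ge p_4$. In both cases $up_5$ is blue.

Let $vp_3v'$, with $v<p_3<v'$, be the triangle of $T$ directly above $p_3$. Then $v\ge u>p_1$.

\emph{Case 1: $v'<p_5$.} The edge $vv'$ is red by Lemma~\ref{lem:red}. Apply Lemma~\ref{lem:funnel} to $(a,p,b)=(p_1,p_3,p_5)$. The edge $vv'$ is inner. The point $u$ either is $p_2$, which sees $p_3$, or is an end of the inner edge $uu'$. So the labels of $vv'$ and $up_5$ lie in one block.

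\emph{Case 2: $v'=p_5$.} Then $T$ contains the red edge $p_3p_5$. This edge would cross $uu'$, so $u=p_2$. Both $p_2$ and $p_3$ see $p_4$. If $(p_1,p_4,p_5)$ has an inner edge, Lemma~\ref{lem:funnel} puts the labels of $p_2p_5$ and $p_3p_5$ in one block.

If it has no inner edge, then $p_5$ is joined to every vertex of a left-to-right chain that runs from $p_1$ through $p_2$ and $p_3$ to $p_4$. The chain vertices between $p_i$ and $p_{i+1}$ lie below $p_ip_{i+1}$. As long as there are any, one of them is convex, and we remove it from the chain by flipping its edge to $p_5$. After $O(n)$ flips the pentagon $p_1\dots p_5$ is present. We can swap its two labels and undo these flips, so the two labels form a block.

In each case a block contains a red and a blue label, which is absurd. Hence all empty convex quadrilaterals are monochromatic, and colours are constant on orbits.
\end{proof}

\section{Proofs of Properties of Blocks}\label{sec:blocks}

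Call a triangulated polygon with $k$ diagonals \emph{free} if every transposition of their labels can be realized by $O(k^2)$ flips. If a free polygon can be reached from the tour in $O(nk)$ flips, its labels form a block.

We prove freeness by \emph{peeling}. Suppose that $O(k)$ flips cut off an ear, and that the label $z$ of the cutting diagonal can then be transposed with some other label $z'$ in $O(k)$ flips. Since $(z\,x)=(z\,z')(z'\,x)(z\,z')$, transpositions in the polygon cost at most $O(k)$ more than those in the polygon without the ear. So a polygon that can be peeled repeatedly, down to a free one, is free.

Consider a polygon $a_0\dots a_sb_t\dots b_0$ with chains $A=(a_i)$ and $B=(b_j)$. A triangulation is \emph{open} if every diagonal joins $A$ to $B$. Each triangle then has one side on a chain. Listing these sides, starting from $a_0b_0$, gives a word that interleaves the two chains. Two adjacent letters from different chains can be exchanged by a flip if the two sides span a convex quadrilateral. Such flips preserve the \emph{level} $i+j$ of the edge $a_ib_j$ carrying any given label.

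\subsection{Two-Sided Polygons}

The polygon is \emph{two-sided} if any three vertices that are not all in one chain, taken in boundary order, have the orientation of the polygon. All exchanges of letters are then possible. A \emph{lid} is a diagonal with both ends in one chain, and its \emph{pocket} is the part that it cuts off from the other chain. In any triangulation, an outermost lid can be flipped to an edge between the chains. So every triangulation can be opened by flipping each lid once.

\begin{lemma}\label{lem:pocket}
If a polygon is two-sided, $t\ge1$, and $a_0a_s$ is a diagonal of the polygon, then each of its triangulations is free.
\end{lemma}

\begin{proof}
Open the triangulation. The pocket of $a_0a_s$ has an ear at some $a_i$ with $0<i<s$. With $O(k)$ flips, make the letters $a_{i-1}a_i$ and $a_ia_{i+1}$ adjacent, and bring a letter of $B$ next to them. Their three triangles form a convex pentagon. We cut off the ear, and its label can be swapped inside this pentagon. For $s\ge3$ this is a peeling step, and the remaining polygon satisfies the hypothesis.

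For $s=2$, slide the new letter $a_0a_2$ through the word. The label of the ear meets every other label in a convex pentagon within $O(k)$ flips. So the polygon is free.
\end{proof}

\begin{lemma}\label{lem:twosided}
Let a two-sided polygon $U$ be triangulated by diagonals in a triangulation of the tour. Then labels in the same orbit of $U$ have the same colour.
\end{lemma}

\begin{proof}
Open the triangulation with $O(n)$ flips. Give each diagonal $a_ib_j$ the colour of the label at level $i+j$. It suffices to colour the lids so that all convex quadrilaterals in $U$ are monochromatic.

Suppose first that $s,t\ge1$. For a lid $e=a_ia_{i'}$ with $i<i'$, let $U_e$ be the polygon $a_i\dots a_{i'}b_t\dots b_0$. It has at least $t+1$ labels, and at most $st$ exchanges of letters make it a union of triangles. By Lemma~\ref{lem:pocket}, the labels at the levels of its diagonals form a block. Give $e$ the colour of this block. Treat the lids of $B$ symmetrically.

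Consider a convex quadrilateral in $U$. If none of its sides or diagonals is a lid, its diagonals have the same level. Otherwise its extreme vertices in one chain, say $A$, span a lid $e$. Each of its diagonals then either joins the chains inside $U_e$, or is a lid $e'$ of $A$ with $U_{e'}\subseteq U_e$. So both have the colour of $e$.

Now suppose that $t=0$; the case $s=0$ is symmetric. An \emph{apex} of a lid $aa'$ is a vertex $p$ such that the triangle $apa'$ lies in its pocket. If $app'a'$ is a convex quadrilateral in the pocket, it forms a convex pentagon with $b_0$. By reversing the opening procedure, we can reach this pentagon in $O(n)$ flips that leave $pb_0$ and $p'b_0$ untouched. So the labels of these two edges form a block.

The triangulations of the pocket are connected by flips, and a flip can change the apex on $aa'$ only through such a quadrilateral. Hence $pb_0$ has the same colour for all apexes $p$. Give this colour to $aa'$. Convex quadrilaterals with vertex $b_0$ are monochromatic by definition. In any other convex quadrilateral $app'a'$, the diagonals have the colours of $pb_0$ and $p'b_0$, which agree.
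\end{proof}

\subsection{Round Polygons}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Project the vertices radially to the unit circle. Each circumcircle surrounds the origin, so each triangle keeps its orientation. Adjacent triangles therefore project to opposite sides of their common chord. Along any non-backtracking path of triangles, the arcs cut off by these chords are strictly nested. Hence the projected triangles triangulate a convex polygon. So $U$ is an empty simple polygon whose vertices appear in angular order.

Let $L\le\pi$ be the largest angular distance between two vertices. We claim that, for small $\delta$:
\begin{itemize}
\item[$(*)$] Three vertices in counterclockwise boundary order form a counterclockwise triangle whenever two of them are at angular distance at least $L/10$.
\end{itemize}
Consecutive vertices are joined by an arc of a circumcircle. So the distance to the origin is an $O(\delta)$-Lipschitz function of the angle. It follows that projection changes the direction of any chord by $O(\delta)$, and its length by a factor $1+O(\delta)$. The projected triangle has an angle in $[L/20,\pi-L/20]$. This proves $(*)$ unless $L=O(\delta)$.

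If $L=O(\delta)$, rotate so that $U$ lies within $O(\delta)$ of $(0,-1)$, and put $z=y-x^2/2$. On the vertices of each triangle of $T$ in $U$, the second divided difference of $z$ with respect to $x$ is $O(\delta)$. So the $z$-slopes of its top side and of either lower side differ by $O(\delta)$ times the difference of their widths. These differences telescope down from the top side of $U$. Hence the $z$-slopes of all sides of $U$, and by averaging those of all chords, agree up to $O(\delta L)$. For vertices $u<v<w$ we get
\[
\operatorname{slope}(vw)-\operatorname{slope}(uv)=\tfrac12(x_w-x_u)+O(\delta L).
\]
This is positive under the hypothesis of $(*)$, which proves the claim.

If two of the arcs between consecutive vertices have length at least $L/10$, they separate the vertices into two chains. By $(*)$, $U$ is two-sided, and Lemma~\ref{lem:twosided} applies.

Otherwise, remove a longest such arc. What remains has length at least $L$, and all its gaps are shorter than $L/10$. Choosing greedily, we find vertices $v_1,\dots,v_5$ that divide the circle into five arcs of length at least $L/10$. By $(*)$ they span a convex pentagon in $U$. If $U$ has $k$ labels, $O(k^2)$ flips lead to a triangulation containing this pentagon.

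Let $U_i$ be the union of the pentagon and the part of $U$ beyond $v_iv_{i+1}$, with indices modulo $5$. By $(*)$, $U_i$ is two-sided with $A=(v_{i+2},v_{i+3},v_{i+4})$. So it is free by Lemma~\ref{lem:pocket}. Every label of $U$ lies in some $U_i$, and all the $U_i$ contain the two labels inside the pentagon. Thus $U$ is free, and all its labels form one block.
\end{proof}

\subsection{Funnels}

\begin{proof}[Proof of Lemma~\ref{lem:funnel}]
Consider the triangles met by the vertical segment from $p$ up to $ab$. They lie above the left-to-right path, so each has its middle vertex below the opposite side. They therefore form a polygon with vertices
\[
a=a_0<a_1<\dots<a_s<p<b_t<\dots<b_1<b_0=b.
\]
All its diagonals in $T$ have the form $a_ib_j$. We have $s,t\ge1$, since there is an inner edge. The points $a_1,\dots,a_s$ lie below $ap$, and $b_1,\dots,b_t$ lie below $pb$. Call such a triangulated polygon a \emph{funnel}, and put $a_{s+1}=b_{t+1}=p$. Every vertex other than $p$ has an edge covering $p$. So every $b_j$ is above the line $ap$, and every $a_i$ is above the line $pb$.

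\emph{Step 1: creating the edge $a_1b_1$.} Suppose that the top triangle is $aa_1b$. The other case is symmetric, and has no edges $ub$ of the kind in the statement. Let $a_0,\dots,a_r$ be the left neighbours of $b$, so that $a_rb_1$ is the first inner edge. As long as some $a_i$ with $0<i<r$ is convex and does not see $p$, cut it off by flipping $a_ib$, and renumber. This discards none of the labels named in the lemma.

Now $b_1$ is above the line $a_ia_{i+1}$ for each $i<r$. Indeed, if $a_i$ sees $p$, then $a_{i+1}$ and $a_r$ are below the line $a_ip$, while $b_1$ is above it because $a_rb_1$ covers $p$. Otherwise $a_i$ is reflex, and the assertion follows from the one for $i-1$. Also, every $a_i$ is above the line $b_1b$. So we can flip $a_ib$ to $a_{i-1}b_1$ for $i=r,\dots,2$. In total this step uses $O(n)$ flips.

\emph{Step 2: a funnel containing $a_1b_1$ is free.} If $s=t=1$, the funnel is a convex pentagon. Otherwise we give a peeling step.

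Let $i,j\ge1$ be least such that $a_i$ and $b_j$ are convex. We have $i\le s$ and $j\le t$, because the chains lie below $ap$ and $pb$. Edges $a_{i'}b_j$ and $a_ib_{j'}$ with $i'>i$ and $j'>j$ would cross. So, by symmetry, we may assume that the rightmost neighbour $a_r$ of $b_j$ among $a_0,\dots,a_s$ has $1\le r\le i$. We may also assume $t\ge2$: if $t=1$, then $s\ge2$ and the mirror image of this condition holds.

Consider the subpolygon $a_0\dots a_rb_{j+1}\dots b_0$. Its triangulation is open, and its word ends with $b_jb_{j+1}$. We claim that all exchanges of letters are possible. That is, for $1\le h\le r$ and $0\le g\le j$,
\[
b_{g+1}\text{ is above the line }a_{h-1}a_h,
\qquad
a_h\text{ is above the line }b_{g+1}b_g.
\]
The vertices $a_1,\dots,a_{r-1}$ are reflex, so to the right of $a_h$ the line $a_{h-1}a_h$ runs strictly below the line $ap$. This gives the first assertion. The second follows in the same way for $g<j$. For $g=j$, the first assertion and the triangle $a_rb_{j+1}b_j$ give
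\[
\operatorname{slope}(a_hb_{j+1})\le\operatorname{slope}(a_rb_{j+1})<\operatorname{slope}(b_{j+1}b_j),
\]
as required.

With $O(s+t)$ flips, make the word end with the letters $a_{r-1}a_r$, $b_{j-1}b_j$, $b_jb_{j+1}$. Their triangles form a convex pentagon. Cut off the ear at $b_j$; its label can be swapped inside this pentagon. The new side $b_{j+1}b_{j-1}$ has larger slope than $b_{j+1}b_j$, so all exchanges remain possible. Moving the first letter of each chain to the front of the word restores the edge $a_1b_1$ of the smaller funnel, again with $O(s+t)$ flips. This completes the peeling step.

The funnel obtained in Step~1 is therefore free, and its labels form the required block.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The following point set is in the spirit of the polygon of Bose et al.~\cite{BLPV}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
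Take a double chain~\cite{HNU}, that is, two facing, very flat convex chains of $k+1$ points each, bulging towards each other. Add two points just inside the convex hull of one chain, next to the midpoints of its first and last edges. Number this enlarged chain $a_0,\dots,a_{k+2}$, so that the new points are $a_1$ and $a_{k+1}$. Number the other chain $b_0,\dots,b_k$. This gives $n=2k+4$ points; for odd $n$, prolong the first chain by one more point.

No edge crosses a side of the polygon between the chains, so this polygon is present in every triangulation. It is two-sided, and its only lids are $a_0a_2$ and $a_ka_{k+2}$. By Lemma~\ref{lem:pocket}, levels $1,\dots,k+1$ lie in one orbit, and so do levels $k+1,\dots,2k+1$. In an open triangulation we may therefore exchange the labels at levels $1,\dots,k$ with those at levels $k+2,\dots,2k+1$.

Call the lid $a_0a_2$ and the edges of level at most $k$ \emph{low}. Call the other lid and the edges of level at least $k+2$ \emph{high}. A flip preserves the level unless a lid is a side or a diagonal of its quadrilateral. It follows that a label can pass from low to high only by entering level $k+1$ at $a_1b_k$ or $a_2b_{k-1}$, staying at that level, and leaving it from $a_{k+1}b_0$ or $a_kb_1$. The edges of level $k+1$ cross each other, so the $k$ low labels make these passages one at a time.

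Count the pairs consisting of a side $a_ia_{i+1}$ with $2\le i<k$ and a side $b_jb_{j+1}$, such that the triangle on the first precedes the triangle on the second, starting from $a_0b_0$. A flip changes this count by at most one. The count is at most $k-2$ at the start of a passage, and at least $(k-2)(k-1)$ at its end. So at least $k(k-2)^2$ flips are needed.
\end{proof}

\section{Conclusions}

We have shown that the largest possible diameter of a component of the labelled flip graph of $n$ points in general position is $\Theta(n^3)$.

The proof is constructive. It uses only polynomially many blocks: those built from one polygon for each pentagon on an empty ellipse, and from a bounded number of polygons for each pentagon on an empty hyperbola branch. Each comes with explicit flip sequences. We have not analyzed the running time. Some questions remain.
\begin{enumerate}
\item Can a flip sequence of length $O(n^3)$ be computed in nearly cubic time?
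\item Does the cubic bound hold for polygons with holes, or for point sets with collinear triples? Our perturbation needs general position, and our count of walls needs the absence of fixed edges.
\item Is the bound $O(dn^2)$ tight for all intermediate values of $d$?
\end{enumerate}

\end{document}
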